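\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Box Products of Baire Spaces and Games on Many Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oxtoby proved that Tychonoff products of second countable Baire spaces are Baire, and Fleissner asked in 1976 whether this is also true of box products. We show that the question is independent of {\sf ZFC}: there is a model of {\sf GCH} in which every box product of Baire spaces with countable $\pi$-bases is Baire. In the same model all box powers of an arbitrary space $X$ are Baire as soon as the one with $\pi(X)^{\aleph_0}$ factors is, and a Gale--Stewart game on $\lambda$ that is undetermined on $2^\lambda$ boards is undetermined on any number of boards. No large cardinals are used. We also give a {\sf ZFC} example of a Baire box product whose Tychonoff product is not Baire, which answers a second question of Fleissner.\footnote{{\bf Key words and phrases:} Baire space, box product, multiboard game, iterated forcing.}
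\end{abstract}

A space is \emph{Baire} if countable intersections of dense open sets are dense in it. In the \emph{Banach--Mazur game} ${\sf BM}(X)$, White and Black alternately choose the terms of a decreasing $\omega$-sequence of nonempty open subsets of $X$. White moves first, and wins if the intersection is empty. A \emph{$\pi$-base} is a family of nonempty open sets with a member inside every nonempty open set, and $\pi(X)$ is the least size of a $\pi$-base of $X$. Our starting point is a pair of classical theorems.

\begin{theorem}[Oxtoby \cite{Ox57}]\label{game}
White has a winning strategy in ${\sf BM}(X)$ exactly when $X$ is not Baire.
\end{theorem}

\begin{theorem}[Oxtoby \cite{Ox61}]\label{oxtoby}
Every Tychonoff product of Baire spaces with countable $\pi$-bases is Baire.
\end{theorem}

Fleissner \cite{F} asked whether box products of second countable Baire spaces are Baire, and whether a Tychonoff product is Baire whenever the corresponding box product is; see also \cite[Sections 5 and 6]{Tall}. Zsilinszky \cite{Z} answered the first question positively for countably many factors.

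For uncountably many factors the evidence has pointed the other way. White \cite{White} proved that all box powers of $X$ are Baire if Black has a winning strategy in ${\sf BM}(X)$. Galvin and Scheepers \cite{GS} conjectured the converse. They derived it from a second conjecture, about the game ${\sf GS}_\lambda(A,\kappa)$. Here $A\subseteq{}^\omega\lambda$, players ONE and TWO alternately choose ordinals below $\lambda$ on $\kappa$ boards simultaneously, and ONE wins if some board ends with a member of $A$. The second conjecture says that for each $\lambda$ there is a $\kappa$ for which all these games are determined. They proved both conjectures consistent relative to a proper class of measurable cardinals, and asked whether they are theorems of {\sf ZFC}. As Tall \cite{Tall} observed, Fleissner's first question has a negative answer in their model, since a Bernstein set is Baire but Black has no winning strategy on it.

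We prove that the opposite extreme is also consistent. Powers and products carry the box topology unless we say otherwise.

\begin{theorem}\label{main}
If {\sf ZFC} is consistent, then so is {\sf ZFC}$+${\sf GCH} together with the following statements, in which $\lambda$ ranges over all infinite cardinals.
\begin{enumerate}
\item[(1)] Every box product of Baire spaces with countable $\pi$-bases is Baire.
\item[(2)] If $\pi(X)\le\lambda$ and the box product of $\lambda^{\aleph_0}$ copies of $X$ is Baire, then all box powers of $X$ are Baire.
\item[(3)] If ${\sf GS}_\lambda(A,2^\lambda)$ is undetermined, then ${\sf GS}_\lambda(A,\kappa)$ is undetermined for all $\kappa\ge1$.
\end{enumerate}
\end{theorem}

Item (1) is Theorem \ref{oxtoby} for box products. It fails after adding $\aleph_1$ Cohen reals (Proposition \ref{cohen}), so Fleissner's first question is independent of {\sf ZFC}. Under (1), every separable metrizable Baire space on which Black has no winning strategy refutes the first conjecture of \cite{GS}, and hence also the second. Item (2) is a counterpart of the theorem of Fleissner and Kunen \cite{FK} that all Tychonoff powers of a space are Baire if the countable one is. A {\sf ZFC} example shows that the number of factors in (2) cannot be lowered when $\lambda$ is a successor cardinal, and answers Fleissner's second question negatively (Theorem \ref{example}).

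In Section 1 we reduce Theorem \ref{main} to a statement about a multiboard game in which ONE may open boards late. In Section 2 we define, for each successor cardinal $\nu$, a forcing that supplies TWO with moves on $\nu$ boards. Section 3 contains the amalgamation property of this forcing (Theorem \ref{amalg}). In Section 4 we iterate the forcing and treat all numbers of boards, singular ones included (Theorem \ref{descent}). Section 5 gives the examples, and Section 6 lists some problems.

Several devices are adapted from other settings. Ladders that anticipate a strategy recall Shelah's Black Box \cite{EM}. The closure argument of Section 2 is the usual one for adding a nonreflecting stationary set \cite{Cummings}. Towers of models and the preservation of Cohen genericity come from proper forcing \cite{ShP}. The transfer of boards to smaller cardinals in Section 4 was suggested by Shelah's singular compactness theorem \cite{Sh75}.

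\section{Multiboard games with late entry}

Let $\lambda$ and $\kappa$ be infinite cardinals. A \emph{target on $\lambda$} is a subset of ${}^\omega\lambda$. For a nonempty family $\A$ of targets on $\lambda$, the game $\Gamma(\A,\kappa)$ has innings $n<\omega$. Inning $n$ proceeds as follows.
\begin{itemize}
\item ONE opens at most $\kappa$ new boards. For each of them he names a target in $\A$, and writes on the board any member of ${}^{2n}\lambda$.
\item ONE appends an ordinal below $\lambda$ to the content of every open board.
\item TWO does the same.
\end{itemize}
TWO wins if the final content of every board lies in its target. We call $\A$ \emph{$\kappa$-safe} if ONE has no winning strategy. A $\kappa$-safe family is $\kappa'$-safe for all infinite $\kappa'\le\kappa$.

Opening additional boards cannot hurt ONE, so the game has an equivalent \emph{standard form}. The boards are the ordinals $\zeta<\kappa$, and $\zeta$ is opened in inning $m(\zeta)$, where $\zeta=\omega\cdot\eta+m(\zeta)$ and $m(\zeta)<\omega$. A move of ONE in inning $n$, called an \emph{$n$-move}, assigns a target and a member of ${}^{2n+1}\lambda$ to each $\zeta$ with $m(\zeta)=n$, and an ordinal below $\lambda$ to each $\zeta$ with $m(\zeta)<n$. Any function from $\kappa$ to the ordinals may serve as a move of TWO: values on unopened boards are ignored, and values $\ge\lambda$ are read as $0$.

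One family is of special interest. Let $(c_i:i<\omega)$ list the nonempty members of ${}^{<\omega}\omega$. For a finite or infinite sequence $s$ of natural numbers put $s^*=c_{s(0)}\cat c_{s(1)}\cat\cdots$. Call $Z\subseteq{}^\omega\omega$ \emph{everywhere nonmeager} if it is nonmeager in each basic open set $[t]$. Let $\N$ consist of the targets $\{x:x^*\in Z\}$ with $Z$ everywhere nonmeager.

\begin{theorem}\label{safe}
If {\sf ZFC} is consistent, then so is {\sf ZFC}$+${\sf GCH} together with the following.
\begin{enumerate}
\item[(A)] $\N$ is $\kappa$-safe for every infinite $\kappa$.
\item[(B)] If $\A$ is a $\mu$-safe family of targets on $\lambda$, and $|\A|,\lambda^{\aleph_0}\le\mu$, then $\A$ is $\kappa$-safe for every infinite $\kappa$.
\end{enumerate}
\end{theorem}

The rest of this section derives Theorem \ref{main} from Theorem \ref{safe}. Let $X$ be a nonempty space with a $\pi$-base $\mathcal B$ of size at most $\lambda$. Put $U_\emptyset=X$. For $s\in{}^{<\omega}\lambda$ let $(U_{s\cat i}:i<\lambda)$ list, with repetitions allowed, the members of $\mathcal B$ contained in $U_s$. Define
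\[
Z(X)=\Bigl\{x\in{}^\omega\lambda:\bigcap_{n<\omega}U_{x\res n}\ne\emptyset\Bigr\}.
\]

\begin{lemma}\label{products}
If $\N$ is $\kappa$-safe, then every product of at most $\kappa$ Baire spaces with countable $\pi$-bases is Baire.
\end{lemma}
\begin{proof}
Take $\lambda=\omega$. If $X$ is Baire, then $Z(X)$ is everywhere nonmeager. Otherwise some $Z(X)\cap[t]$ is covered by nowhere dense sets $K_n$, $n<\omega$. Let White begin with $U_t$. When Black's $n$th move is a set $V\subseteq U_s$, White chooses $i$ with $U_{s\cat i}\subseteq V$, extends $s\cat i$ to $s'$ with $[s']\cap K_n=\emptyset$, and plays $U_{s'}$. This wins ${\sf BM}(X)$, contrary to Theorem \ref{game}.

Now suppose White has a winning strategy on $\prod_\xi X_\xi$, where the factors are as in the statement. In inning $0$ ONE opens a board with target $\{x:x^*\in Z(X_\xi)\}$ for each $\xi$. When the boards carry the sequences $s_\xi$, he treats $\prod_\xi U^\xi_{s_\xi^*}$ as Black's last move (in inning $0$ there is none). He finds numbers $a_\xi$ such that $\prod_\xi U^\xi_{s_\xi^*\cat a_\xi}$ lies inside White's next move, and on board $\xi$ he appends the $i$ with $c_i=(a_\xi)$. The boxes have empty intersection, so some board misses its target. Thus $\N$ is not $\kappa$-safe.
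\end{proof}

\begin{lemma}\label{powers}
Let $X\ne\emptyset$ and $\pi(X)\le\lambda\le\kappa$. Then $X^\kappa$ is Baire if and only if $\{Z(X)\}$ is $\kappa$-safe.
\end{lemma}
\begin{proof}
A winning strategy for White yields one for ONE as in the previous proof, with the stars omitted.

Conversely, let $\sigma$ be a winning strategy for ONE in standard form. Index the factors of $X^\kappa$ by $\kappa\times\mathcal B$. White begins with the box whose $(\zeta,U)$th side is $U$, and he always shrinks Black's move to a box with sides in $\mathcal B$. Suppose that $\sigma$ opens board $\zeta$, and that its content after ONE's move is $s$. White associates $\zeta$ with the coordinate $(\zeta,U_s)$, whose current side is a subset of $U_s$, and leaves this side unchanged in that inning. After Black's move the side is some $U_{s\cat i}$, and White reads $i$ as TWO's move. From then on he copies moves between the board and this coordinate. In the end some board misses $Z(X)$, and the intersection on its coordinate is empty.
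\end{proof}

\begin{lemma}\label{gs}
Let $A\subseteq{}^\omega\lambda$ and $\mu=2^\lambda$. If ONE has no winning strategy in ${\sf GS}_\lambda(A,\mu)$, then there is a target $Y$ on $\lambda$ such that $\{Y\}$ is $\mu$-safe, and such that ONE has no winning strategy in ${\sf GS}_\lambda(A,\kappa)$ whenever $\{Y\}$ is $\kappa$-safe.
\end{lemma}
\begin{proof}
A \emph{rule} is a nonempty tree $T\subseteq{}^{<\omega}\lambda$ that contains all immediate successors of each of its nodes of even length, and at least one immediate successor of each of its nodes of odd length. Let $\Gamma_T(\kappa)$ be the late entry game in which all contents must stay in $T$, and ONE wins if some board ends in $A$. If we list TWO's legal moves at each node in a $\lambda$-sequence, this game becomes $\Gamma(\{Y_T\},\kappa)$ for a target $Y_T$ that does not depend on $\kappa$. A winning strategy for ONE in ${\sf GS}_\lambda(A,\kappa)$ also wins $\Gamma_T(\kappa)$. It therefore suffices to assume that ONE has a winning strategy $\sigma_T$ in $\Gamma_T(\mu)$ for every rule $T$, and to show that he wins ${\sf GS}_\lambda(A,\mu)$.

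He runs a simulation of $\sigma_T$ for each triple $(T,y,i)$ with $T$ a rule, $y:{}^{<\omega}\lambda\to2$ and $i<\mu$. There are $\mu$ such triples. Live simulations own disjoint sets of boards, and the remaining boards are \emph{free}. At the start of inning $n$ let $L_n$ be the set of $s\in{}^{2n}\lambda$ that are carried by $\mu$ boards. Since $\cf\mu>\lambda$, fewer than $\mu$ boards carry a sequence outside $L_n$. For $s\in L_n$ choose $c(s)<2$ so that $\mu$ of the boards carrying $s$ are not owned by simulations with $y(s)=c(s)$. ONE abandons the simulation $(T,y,i)$, and frees its boards, in each of these cases:
\begin{itemize}
\item $y(s)\ne c(s)$ for some $s\in L_n$;
\item $T\cap{}^{2n}\lambda\ne L_n$;
\item one of its boards carries a sequence outside $L_n$.
\end{itemize}
Each $s\in L_n$ is now on $\mu$ free boards. So ONE can continue all live simulations, supplying the boards that they open from the free ones. For each $s\in L_n$ and $a<\lambda$ he can also keep $\mu$ free boards carrying $s$ and append $a$ to them.

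This last provision ensures that the $L_n$ are the even levels of a rule $T$. Let $y$ extend $c$. In each inning fewer than $\mu$ of the simulations $(T,y,i)$ are abandoned, so one of them is never abandoned. One of its boards ends in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{safe}]
Item (1) follows from (A) and Lemma \ref{products}. Item (2) follows from (B) and Lemma \ref{powers}, since a subproduct of a nonempty Baire product is Baire. Item (3) follows from (B) and Lemma \ref{gs}, since the existence of a winning strategy for TWO in ${\sf GS}_\lambda(A,\kappa)$ does not depend on $\kappa\ge1$.
\end{proof}

\section{Forcing with promises}

In this section and the next we work in a model of {\sf GCH} and fix an infinite cardinal $\rho$. Put $\nu=\rho^+$. We shall add functions $g_\alpha:\nu\to\rho$ for $\alpha<\nu^+$, to be used as moves by TWO. A condition may promise that a certain $\omega$-sequence of these moves wins against a certain sequence of names for moves of ONE.

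If $\nu>\aleph_1$, a family of targets on $\lambda$ is \emph{admissible} if it belongs to the ground model, it is $\rho$-safe there, and $\lambda^{\aleph_0}\le\rho$. If $\nu=\aleph_1$, the only admissible family is $\N$, interpreted in whichever extension is being considered. Our forcings add no reals, so being everywhere nonmeager is absolute between these extensions. In both cases an $n$-move in $\Gamma(\A,\nu)$, for admissible $\A$, is coded by a subset of $\nu$.

Fix a sequence $(a_\alpha:\alpha<\nu^+)$ in which each element of $H(\nu^+)$ appears at cofinally many successor ordinals. We define posets $\Q_\gamma$ by recursion on $\gamma\le\nu^+$. Once $\Q_\alpha$ is defined, put $\dot d_\alpha=a_\alpha$ if this is a $\Q_\alpha$-name, and $\dot d_\alpha=\emptyset$ otherwise.

A \emph{promise at $\beta$}, where $\beta<\nu^+$, is a triple $(\lambda,\delta,(\alpha_n:n<\omega))$ with these properties:
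\begin{itemize}
\item $\delta<\nu$, and the \emph{ladder} $(\alpha_n:n<\omega)$ is an increasing sequence of successor ordinals with supremum $\beta$;
\item there is an admissible family $\A$ on $\lambda$ such that, for every $n$, $\Q_{\alpha_n}$ forces that $\dot d_{\alpha_n}$ is an $n$-move in $\Gamma(\A,\nu)$.
\end{itemize}
There are at most $\nu$ promises at $\beta$.

Conditions will be pairs $p=(g^p,\pi^p)$ of partial functions, $g^p$ on $\nu^+\times\nu$ and $\pi^p$ on $\nu^+$. We call $\{\alpha\}\times\nu$ \emph{column $\alpha$}, and the members of $\dom g^p$ the \emph{cells} of $p$. Put $p\res\alpha=(g^p\res(\alpha\times\nu),\pi^p\res\alpha)$. Unions of pairs are taken coordinatewise.

Fix a promise as above and a board $\zeta\in[\delta,\nu)$, and let $m=m(\zeta)$.
\begin{itemize}
\item $p$ \emph{touches} $\zeta$ if $(\alpha_n,\zeta)$ is a cell of $p$ for some $n\ge m$.
\item For $n\ge m$, $p$ \emph{determines $\zeta$ through inning $n$} if $(\alpha_i,\zeta)$ is a cell of $p$ for $m\le i<n$, and $p\res\alpha_i$ decides the ordinals that $\dot d_{\alpha_i}$ writes on $\zeta$ for $m\le i\le n$. Taking $g^p(\alpha_i,\zeta)$ as TWO's move in inning $i$, we then obtain a content in ${}^{2n+1}\lambda$.
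\item $p$ \emph{keeps the promise on} $\zeta$ if it determines $\zeta$ through every inning $n\ge m$, and $p\res\alpha_m$ forces that the resulting member of ${}^\omega\lambda$ lies in the target that $\dot d_{\alpha_m}$ names for $\zeta$.
\end{itemize}

The poset $\Q_\gamma$ consists of the pairs $p$ such that:
\begin{enumerate}
\item[(Q1)] $g^p$ is a partial function from $\gamma\times\nu$ to $\rho$, of size less than $\nu$.
\item[(Q2)] $\pi^p$ is a partial function on $\gamma$, of size less than $\nu$, and each $\pi^p(\beta)$ is either $0$ or a promise at $\beta$. We write $S^p=\{\beta\in\dom\pi^p:\pi^p(\beta)\ne0\}$.
\item[(Q3)] $S^p\cap\eta$ is nonstationary in $\eta$ whenever $\cf\eta>\omega$.
\item[(Q4)] $p\res\alpha\in\Q_\alpha$ for all $\alpha<\gamma$.
\item[(Q5)] For each $\beta\in S^p$, $p$ keeps the promise $\pi^p(\beta)$ on every board that it touches for this promise.
\end{enumerate}
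We put $q\le p$ if $g^q\supseteq g^p$ and $\pi^q\supseteq\pi^p$. The posets increase with $\gamma$. Write $\Q^\nu=\Q_{\nu^+}$. A promise at $\beta$ involves only columns below $\beta$, so cells in column $\alpha$ may be added freely to a member of $\Q_{\alpha+1}$, subject to (Q1).

For a pair $u$, let $\overline u$ be obtained by setting $\pi(\eta)=0$ at each limit point $\eta<\gamma$ of $S^u$ that is not in $\dom\pi^u$. A descending sequence $(p_i:i<\theta)$ in $\Q_\gamma$ is \emph{tidy} if $p_i$ extends $\overline{\bigcup_{j<i}p_j}$ for each limit $i<\theta$.

\begin{lemma}\label{closed}
If $u$ is the union of a countable descending sequence in $\Q_\gamma$, or of a tidy sequence of length $\theta<\nu$, then $u,\overline u\in\Q_\gamma$.
\end{lemma}
\begin{proof}
We check (Q3) below. Given that, we see by induction on $\alpha\le\gamma$ that $u\res\alpha\in\Q_\alpha$. Indeed, if $u$ has a promise and touches a board, then so does one term of the sequence, and this term keeps the promise there. Passing to $\overline u$ adds no promises and no cells.

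Clause (Q3) is clear for countable unions, so let $\cf\theta>\omega$. Write $S_i=S^{p_i}$, and suppose that $\cf\eta>\omega$ and $S^u\cap\eta$ is cofinal in $\eta$.

If some $S_i\cap\eta$ is cofinal in $\eta$, choose a limit $j$ with $i<j<\theta$. The limit points of $S_i$ below $\eta$ form a club contained in $\dom\pi^{p_j}$. This club meets $S^u$ only inside the nonstationary set $S_j\cap\eta$.

Otherwise the ordinals $\eta_i=\sup(S_i\cap\eta)$ are below $\eta$ and converge to $\eta$. For a club of limit $i<\theta$ the sequence $(\eta_j:j<i)$ is not eventually constant. Its supremum is then a limit point of $\bigcup_{j<i}S_j$ outside that set, and so receives the value $0$ in $p_i$. These suprema form a club in $\eta$ that misses $S^u$.
\end{proof}

In particular $\Q_\gamma$ is countably closed and ${<}\nu$-strategically closed. Any intersection of fewer than $\nu$ dense open sets is dense, and no sequences of length less than $\nu$ are added.

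\begin{lemma}\label{cc}
$\Q^\nu$ has size $\nu^+$ and the $\nu^+$-chain condition.
\end{lemma}
\begin{proof}
The size follows from {\sf GCH}. Let the support of $p$ consist of $\dom\pi^p$, the indices of the columns in which $p$ has cells, and the terms of the ladders of its promises. Among any $\nu^+$ conditions there are two, $p$ and $q$, that agree completely on the intersection of their supports. This follows from the $\Delta$-system lemma, the equation $\nu^{<\nu}=\nu$, and the bound on the number of promises at an ordinal. The union $p\cup q$ satisfies (Q1)--(Q3). A cell of $q$ on the ladder of a promise of $p$ is already a cell of $p$, and conversely. So by induction every $(p\cup q)\res\alpha$ is a condition.
\end{proof}

\section{Keeping promises}

Extending a condition in its lower columns may touch new boards. We must show that its promises can still be kept.

\begin{theorem}\label{amalg}
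Let $\alpha\le\gamma\le\nu^+$, with $\alpha$ a successor ordinal. If $p\in\Q_\gamma$, $q\in\Q_\alpha$ and $q\le p\res\alpha$, then $p$ and $q$ have a common extension in $\Q_\gamma$.
\end{theorem}

Once the theorem is known for $\gamma$, it has the following consequences for successor ordinals $\alpha\le\gamma$. The poset $\Q_\alpha$ is a complete suborder of $\Q_\gamma$. If $D\subseteq\Q_\alpha$ is dense open, then so is $\{r\in\Q_\gamma:r\res\alpha\in D\}$. Each member of $\gamma\times\nu$ is a cell of densely many conditions.

\begin{proof}[Proof of Theorem \ref{amalg}]
We use induction on $\gamma$, and may assume $\alpha<\gamma$.

Let $\gamma$ be a limit. If $p$ belongs to an earlier $\Q_{\gamma'}$ we are done, so assume $\cf\gamma<\nu$. By (Q3) there is a continuous increasing sequence $(\gamma_i:i<\cf\gamma)$ cofinal in $\gamma$, with $\gamma_0+1=\alpha$ and $\gamma_i\notin S^p$ for limit $i$. We build a tidy sequence of conditions $r_i\in\Q_{\gamma_i+1}$ with $r_i\le p\res(\gamma_i+1)$, starting from $r_0=q$. Successor steps use the induction hypothesis. At a limit $i$ put $u=\bigcup_{j<i}r_j$ and $r_i=\overline u\cup p\res(\gamma_i+1)$. This is a condition, because $u$ extends $p\res\gamma_i$ and $p$ has no promise at $\gamma_i$. The union of the $r_i$ is as required.

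Let $\gamma=\beta+1$. If $\beta\notin S^p$, take a common extension $r\in\Q_\beta$ of $q$ and $p\res\beta$. Then $r\cup p$ is as required.

There remains the case that $\pi^p(\beta)$ is a promise $(\lambda,\delta,(\alpha_n:n<\omega))$. Let $B$ be the set of boards that $p$ touches for this promise, and let $k$ be least with $\alpha_k\ge\alpha$. It suffices to find $r\in\Q_\beta$, extending $q$ and $p\res\beta$, that keeps this promise on every board outside $B$ that it touches. For then $r\cup p$ is a condition. Lemmas \ref{high} and \ref{low} provide $r$. Their proofs use the theorem only for ordinals below $\beta$.
\end{proof}

\begin{lemma}\label{high}
If $\nu>\aleph_1$, then such an $r$ exists.
\end{lemma}
\begin{proof}
Let $\A$ be an admissible family for the promise. Call $w\in\Q_{\alpha_n}$ \emph{ready} if, for every board $\zeta$ that it touches, $w$ determines $\zeta$ through inning $n$ and $w\res\alpha_{m(\zeta)}$ decides the target of $\zeta$. Ready conditions are dense in $\Q_{\alpha_n}$. To see this, meet the fewer than $\nu$ relevant dense open sets for the boards touched so far, repeat this $\omega$ times, and take the union.

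We describe a strategy for ONE in $\Gamma(\A,\rho)$. He opens no boards before inning $k$. In inning $n\ge k$ he has a ready condition $r_n\in\Q_{\alpha_n}$ with $r_n\le p\res\alpha_n$, and $r_k\le q$. His open boards are the boards outside $B$ that $r_n$ touches; there are at most $\rho$ of them. On a new board he names the target and writes the content that $r_n$ specifies. On an old board he appends the ordinal that $r_n$ decides for $\dot d_{\alpha_n}$.

Suppose TWO answers with the ordinals $e(\zeta)$. Since the open boards are outside $B$, $p$ has no cell $(\alpha_n,\zeta)$ with $\zeta$ open. ONE adds these cells, with the values $e(\zeta)$, to $r_n\cup p\res(\alpha_n+1)$. He then extends the result to a ready $r_{n+1}\le p\res\alpha_{n+1}$, using the induction hypothesis.

As $\A$ is $\rho$-safe, TWO wins some play against this strategy. For that play $r=\bigcup_n r_n$ is as required.
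\end{proof}

When $\nu=\aleph_1$ the targets may be new sets of reals, and no countable condition need decide them. We replace the safety of the family by Cohen genericity.

\begin{lemma}\label{low}
If $\nu=\aleph_1$, then such an $r$ exists.
\end{lemma}
\begin{proof}
Let $\dot Z_\zeta$ be a $\Q_{\alpha_{m(\zeta)}}$-name for the everywhere nonmeager set that defines the target of $\zeta$. Choose countable $N_0\in N_1\in\cdots$, elementary in a large $H(\chi)$, with $p$, $q$ and the construction up to $\beta$ in $N_0$. Put $N_{-1}=\emptyset$, and let $I_j$ be the set of $\zeta\in[\delta,\omega_1)\setminus B$ that belong to $N_j\setminus N_{j-1}$. For finite $F$ let $\C_F=({}^{<\omega}\omega)^F$, ordered by coordinatewise extension.

For $n\ge k$ and $j<\omega$ we construct a filter $H_{n,j}\in N_{j+1}$ on $\Q_{\alpha_n}\cap N_j$, and a finite set $F_{n,j}\subseteq\{\zeta\in I_j:m(\zeta)\le n\}$. The sets $F_{n,j}$ increase with $n$ and have union $I_j$. When $\zeta$ first enters $F_{n,j}$ we choose a real $z_\zeta\in N_{j+1}\cap{}^\omega\omega$. We require:
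\begin{enumerate}
\item[(i)] $q\in H_{k,0}$, \ $p\res\alpha_n\in H_{n,0}$, \ $\bigcup H_{n,j}\in H_{n,j+1}$, and $H_{n+1,j}\cap\Q_{\alpha_n}=H_{n,j}$.
\item[(ii)] $H_{n,j}$ and $(z_\zeta:\zeta\in F_{n,j})$ together give an $N_j$-generic filter on $\Q_{\alpha_n}\times\C_{F_{n,j}}$.
\item[(iii)] If $\zeta\in F_{n,j}$, and $s$ is the content of $\zeta$ through inning $n$ as determined by $H_{n,j}$, then $s^*\subseteq z_\zeta$.
\item[(iv)] If $\zeta\in F_{n,j}$, then $w\res\alpha_{m(\zeta)}\forces z_\zeta\in\dot Z_\zeta$ for some $w\in H_{n,j+1}$.
\end{enumerate}
By genericity, $H_{n,j}$ determines every $\zeta\in I_j$ with $m(\zeta)\le n$ through inning $n$, so (iii) makes sense. The union of a countable filter is a condition, by Lemma \ref{closed}. We can therefore begin by choosing $N_j$-generic filters $H_{k,j}$ as in (i), by recursion on $j$, with the finite sets empty.

\smallskip\noindent\emph{Adding a board.} Suppose $\zeta\in I_j\setminus F_{n,j}$ and $m(\zeta)\le n$. Let $s$ be the content of $\zeta$ determined by $H_{n,j}$. The reals $z$ that can be taken as $z_\zeta$ without violating (ii) form a dense $G_\delta$ set $K\in N_{j+1}$. Since $\dot Z_\zeta$ is forced to be everywhere nonmeager and no reals are added, the set
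\[
\{w\in\Q_{\alpha_n}:(\exists z\in K\cap[s^*])\ \ w\res\alpha_{m(\zeta)}\forces z\in\dot Z_\zeta\}
\]
is dense. It belongs to $N_{j+1}$, so it meets $H_{n,j+1}$. Take a witness $z_\zeta\in N_{j+1}$ and add $\zeta$ to $F_{n,j}$. At each stage $n$ we do this once for each $j$, using the first eligible member, if any, in a fixed enumeration of $I_j$.

\smallskip\noindent\emph{Passing from $n$ to $n+1$.} We define $H_{n+1,j}$ by recursion on $j$. Write $F=F_{n,j}$. Let $u=p\res\alpha_{n+1}$ if $j=0$, and $u=\bigcup H_{n+1,j-1}$ otherwise. Then $u\in N_j$, and $u\res\alpha_n\in H_{n,j}$ by (i). Moreover $u$ has no cell $(\alpha_n,\zeta)$ with $\zeta\in F$. For $j=0$ this is because $F\cap B=\emptyset$, and for $j>0$ because all cells of $u$ lie in $N_{j-1}$.

Call $(v,t)\in(\Q_{\alpha_{n+1}}\times\C_F)\cap N_j$ \emph{good} if $v\res\alpha_n\in H_{n,j}$ and $t_\zeta\subseteq z_\zeta$ for all $\zeta\in F$. By (ii) and elementarity, a set $D\in N_j$ of pairs contains a good pair whenever its projection $\{(v\res\alpha_n,t):(v,t)\in D\}$ is dense below some member of the filter in (ii).

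First let $D$ consist of the pairs $(v,t)$ such that $v\le u$ and $v$ determines each $\zeta\in F$ through inning $n+1$, with a content $s'_\zeta$ satisfying $(s'_\zeta)^*=t_\zeta$. Choose $w_0\le u\res\alpha_n$ in $H_{n,j}$ that determines the contents $s_\zeta$, $\zeta\in F$, through inning $n$. By (iii), the pair $(w_0,(s_\zeta^*)_{\zeta\in F})$ is in the filter of (ii). Let $(w,t)$ extend this pair. We may assume that each $t_\zeta$ has the form $s_\zeta^*\cat c_{i_\zeta}$. Add the cells $(\alpha_n,\zeta)$, with values $i_\zeta$, to $w\cup u\res(\alpha_n+1)$. Take a common extension of the result and $u$, and extend it further to decide ONE's next move on $F$. This gives a member of $D$ whose projection extends $(w,t)$. Hence $D$ contains a good pair $(v_0,t^0)$.

Next list the dense open subsets of $\Q_{\alpha_{n+1}}\times\C_F$ that belong to $N_j$ as $D_0,D_1,\dots$. Suppose $v_l$ is given. By the induction hypothesis of Theorem \ref{amalg}, the projection of $\{(v,t)\in D_l:v\le v_l\}$ is dense below $(v_l\res\alpha_n,\emptyset)$. So this set contains a good pair $(v_{l+1},t^{l+1})$.

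All these choices can be made inside $N_{j+1}$. Let $H_{n+1,j}$ be the filter on $\Q_{\alpha_{n+1}}\cap N_j$ generated by the $v_l$. Its intersection with $\Q_{\alpha_n}$ is $N_j$-generic and contained in $H_{n,j}$, hence equal to $H_{n,j}$. The sets $D_l$ give (ii), the choice of $v_0$ gives (iii), and (iv) persists. This completes the construction.

\smallskip
The filters form a countable directed family of conditions. Let $r\in\Q_\beta$ be the union of all their members. It extends $q$ and $p\res\beta$. All cells of $r$ lie in $\bigcup_jN_j$, so a board $\zeta\notin B$ touched by $r$ belongs to some $I_j$. By (iii), $r$ determines a final content $x$ for $\zeta$ with $x^*=z_\zeta$. By (iv), $r$ keeps the promise on $\zeta$.
\end{proof}

Theorem \ref{amalg} is now proved. Let $g_\alpha:\nu\to\rho$ be the function that a $\Q^\nu$-generic filter produces in column $\alpha$. We record what will be needed.

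\begin{lemma}\label{use}
\mbox{}
\begin{enumerate}
\item[(a)] Let $\A$ be admissible, and let $\dot d$ be a $\Q^\nu$-name for an $n$-move in $\Gamma(\A,\nu)$. There are arbitrarily large successor ordinals $\alpha<\nu^+$ such that $\dot d_\alpha$ is a $\Q_\alpha$-name for an $n$-move and $\Q^\nu$ forces $\dot d=\dot d_\alpha$.
\item[(b)] A condition containing the promise $(\lambda,\delta,(\alpha_n:n<\omega))$ forces that in the play $\dot d_{\alpha_0},g_{\alpha_0},\dot d_{\alpha_1},g_{\alpha_1},\dots$ every board $\zeta\ge\delta$ ends in its target.
\end{enumerate}
\end{lemma}
\begin{proof}
A move is coded by a subset of $\nu$. By Lemma \ref{cc}, $\dot d$ is equivalent to a name in $H(\nu^+)$ that uses only conditions from some $\Q_{\alpha'}$ with $\alpha'<\nu^+$. This name is $a_\alpha$ for cofinally many successor $\alpha$, and these $\Q_\alpha$ are complete suborders. This gives (a). For (b), densely many conditions touch $\zeta$, and (Q5) applies to them.
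\end{proof}

\section{The general case}

Let $V$ satisfy $V=L$ and have no inaccessible cardinals. This is consistent if {\sf ZFC} is. We iterate the forcings $\Q^\nu$ over all successor cardinals $\nu\ge\aleph_1$, with full support. Thus $\R_\omega$ is trivial, $\R_{\nu}=\R_\rho*\dot\Q^\nu$ for $\nu=\rho^+$, and $\R_\kappa$ is the inverse limit when $\kappa>\omega$ is a limit cardinal. Let $G$ be generic for the union of the $\R_\kappa$, and let $G_\kappa=G\cap\R_\kappa$.

There are no inaccessibles, so this is a reverse Easton iteration, and the standard analysis applies (see \cite{Cummings}). By induction, $\R_\kappa$ has a dense subset of size at most $\kappa^+$ and preserves cofinalities and {\sf GCH}. The part of the iteration beyond $\kappa$ is ${<}\kappa^+$-strategically closed, and adds no $\kappa$-sequences. Lemmas \ref{closed} and \ref{cc} give the successor steps. At a singular $\kappa$, every sequence of ordinals of length $\tau<\kappa$ lies in $V[G_\tau]$. It follows that $\kappa^+$ is preserved and that $2^\kappa=\kappa^{\cf\kappa}=\kappa^+$ in $V[G_\kappa]$. The model $V[G]=\bigcup_\kappa V[G_\kappa]$ satisfies {\sf ZFC}$+${\sf GCH}.

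For $p,q\in\R_\kappa$ write $q\le_\nu p$ if $q\le p$ and the two conditions agree at all coordinates $\le\nu$.

\begin{lemma}\label{reduce}
Let $\nu_0\le\kappa$ be a successor cardinal, and let $p\in\R_\kappa$. For each successor cardinal $\nu\in[\nu_0,\kappa]$ let $\dot a_\nu$ be an $\R_\kappa$-name for a subset of $\nu$. Then there are $q\le_{\nu_0}p$ and $\R_\nu$-names $\dot b_\nu$ such that $q\forces\dot a_\nu=\dot b_\nu$ for all $\nu$.
\end{lemma}
\begin{proof}
The iteration beyond $\nu$ adds no subsets of $\nu$. So a single $\nu$ can be dealt with by a $\le_\nu$-extension: use an $\R_\nu$-name for a condition in the tail that decides $\dot a_\nu$.

Deal with the cardinals $\nu$ in increasing order. At a limit step, each coordinate already passed has become constant, and we keep its value. At each other coordinate we take a name for $\overline u$, where $u$ is the union of the previous values. A coordinate $\tau$ changes only during the steps for cardinals $\nu<\tau$, and these steps have order type less than $\tau$. Its values therefore form a tidy sequence of length less than $\tau$, and Lemma \ref{closed} applies. Let $q$ consist of the final values.
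\end{proof}

\begin{lemma}\label{room}
For infinite cardinals $\mu<\kappa$ there are pairwise disjoint sets $E_\rho\subseteq[\mu,\rho)$ with $|E_\rho|=\rho$, indexed by the cardinals $\rho\in(\mu,\kappa]$.
\end{lemma}
\begin{proof}
We use induction on $\kappa$, for all $\mu$. If $\kappa=\rho^+$, add the set $E_\kappa=[\rho,\kappa)$. Otherwise $\kappa$ is singular. Choose a continuous increasing sequence of cardinals $(\kappa_i:i\le\cf\kappa)$ from $\kappa_0=\mu$ to $\kappa$, with $\kappa_1>\cf\kappa$. Apply the induction hypothesis to each pair $\kappa_i<\kappa_{i+1}$. Split $E_{\kappa_{i+1}}$ into pieces of size $\kappa_{i+1}$. Retain one piece, and give one to $E_{\kappa_j}$ for each limit $j$ with $i<j\le\cf\kappa$.
\end{proof}

To defeat a strategy of ONE we shall make a promise at every coordinate of the iteration at once. The conditions that decide ONE's moves spoil some boards for these promises. We move each spoiled board to a smaller cardinal, which can happen to a board only finitely often.

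\begin{theorem}\label{descent}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\mu=\lambda=\aleph_0$, $p$ is trivial, and $\A$ stands for $\N$.
\item[(b)] $\lambda^{\aleph_0}\le\mu$, and $p\in\R_\mu$ forces that $\A\in V[G_\mu]$ is a $\mu$-safe family of targets on $\lambda$.
\end{enumerate}
Then for every cardinal $\kappa>\mu$, $p$ forces that $\A$ is $\kappa$-safe in $V[G_\kappa]$.
\end{theorem}
\begin{proof}
We use induction on $\kappa$. A \emph{level} is a cardinal $\nu=\rho^+$ with $\mu\le\rho<\kappa$, and $\rho$ will denote the predecessor of the level under discussion. The lowest level is $\nu_0=\mu^+$. At every level, $p$ forces that $\A$ is admissible for $\Q^\nu$ in $V[G_\rho]$. This holds at $\nu_0$ by assumption and at higher levels by the induction hypothesis. In case (a) we also use that $\N$ does not change after $V[G_{\aleph_1}]$.

Let $\dot\sigma$ be an $\R_\kappa$-name for a strategy of ONE in $\Gamma(\A,\kappa)$, and let $p_0\le p$ in $\R_\kappa$. We find an extension of $p_0$ that forces TWO to win some play against $\dot\sigma$.

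Alongside this play we build an auxiliary play of $\Gamma(\A,\kappa)$ in standard form, whose boards we call \emph{slots}. The \emph{level of a slot} $\zeta<\kappa$ is $\max(|\zeta|,\mu)^+$. Take the sets $E_\rho$ of Lemma \ref{room}, and put
\[
E_{\rho,n}=\{\omega\cdot\eta+n:\eta\in E_\rho\}\subseteq\rho .
\]
These sets of slots are pairwise disjoint. The set $E_{\rho,n}$ has size $\rho$, and its members are opened in inning $n$.

Working in $V$, we define conditions $p_0\ge_{\nu_0}p_1\ge_{\nu_0}\cdots$ and names for the innings of both plays. We also define names for injective assignments of the open boards of the real play to slots. To ease the notation we describe named objects by their values. Suppose that $p_n$ and the first $n$ innings are given. For each level $\nu$ put
\[
\delta^\nu_n=\sup\{\zeta+1:(\alpha,\zeta)\text{ is a cell of }p_n(\nu)\text{ for some }\alpha\}<\nu .
\]
This ordinal has an $\R_\rho$-name. Inning $n$ has four steps.

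\smallskip\noindent\emph{Step 1.} The strategy $\sigma$ makes its move. The boards that it opens are assigned injectively to slots in $E_{\kappa,n}$. For each level $\nu=\rho^+>\nu_0$, the boards that occupied slots in $[\rho,\delta_n^\nu)$ at the start of the inning are moved injectively to slots in $E_{\rho,n}$. There are at most $\rho$ of them. All other boards stay where they are.

\smallskip\noindent\emph{Step 2.} We define the $n$-move $d_n$ of the auxiliary play. To a slot that has just received a board, $d_n$ gives the target and the current content of that board. On a slot that has retained its board, it copies ONE's move on that board. On unoccupied slots it makes any legal move.

\smallskip\noindent\emph{Step 3.} By Lemma \ref{reduce} there is $p_{n+1}\le_{\nu_0}p_n$ that forces, for every level $\nu$, that $d_n\res\nu$ equals the value of a specified $\R_\nu$-name. We may arrange that $p$ already forces this value to be an $n$-move in $\Gamma(\A,\nu)$. In $V[G_\rho]$ the name becomes a $\Q^\nu$-name. By Lemma \ref{use}(a) it is equivalent to $\dot d_{\alpha}$ for a successor ordinal $\alpha=\alpha^\nu_n$. We take $\alpha_n^\nu$ larger than $\alpha^\nu_i$ for $i<n$, and so large that $p_n(\nu)\in\Q_{\alpha^\nu_n}$. This ordinal too has an $\R_\rho$-name.

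\smallskip\noindent\emph{Step 4.} On a slot $\zeta$ of level $\nu$, TWO plays $g_{\alpha^\nu_n}(\zeta)$, where the function is taken from the generic filter for $\Q^\nu$. On each real board she copies her move on the slot that it occupies.

\smallskip
After all the innings are defined, put $\beta^\nu=\sup_n\alpha_n^\nu$. Put $\delta^{\nu_0}=0$, and $\delta^\nu=\sup_n\delta_n^\nu$ for $\nu>\nu_0$. Let $q$ agree with $p_0$ at coordinates $\le\mu$. At each level $\nu$ let $q(\nu)$ name the union $\bigcup_np_n(\nu)$, enlarged by
\[
\pi(\beta^\nu)=\bigl(\lambda,\delta^\nu,(\alpha^\nu_n:n<\omega)\bigr).
\]
We check, by induction on $\nu$, that $q$ is a condition extending every $p_n$. The displayed triple is a promise, because $\A$ is admissible. The union belongs to $\Q_{\beta^\nu}$, by Lemma \ref{closed}. The new promise satisfies (Q5) because no board is touched for it. For $\nu>\nu_0$ this follows from the choice of $\delta^\nu$. For $\nu=\nu_0$ the union is just $p_0(\nu_0)$, which has no cells in columns $\ge\alpha_0^{\nu_0}$.

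Now let $q\in G_\kappa$, and consider a board of the real play. Whenever it is moved, its slot becomes a smaller ordinal. So it eventually stays in one slot $\zeta$, say of level $\nu$. If $\nu>\nu_0$, then Step 1 shows that $\zeta\ge\delta_n^\nu$ for all large $n$. These ordinals do not decrease with $n$, so $\zeta\ge\delta^\nu$. The same inequality is trivial if $\nu=\nu_0$. By Step 3 and Lemma \ref{use}(b), the slot $\zeta$ ends in its target. The board arrived there in inning $m(\zeta)$, and from that inning on the board and the slot have the same target and the same content. Hence every board ends in its target, and TWO wins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{safe}]
We show that $V[G]$ satisfies (A) and (B). Let $\A$ and $\mu$ be as in (B). The family $\A$ is coded by a subset of $\mu$, so it belongs to $V[G_\mu]$. The models $V[G_\mu]$ and $V[G]$ have the same plays of $\Gamma(\A,\mu)$ in standard form, so $\A$ is $\mu$-safe in $V[G_\mu]$. Theorem \ref{descent} therefore applies to $\A$, as it does to $\N$.

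Suppose that ONE had a winning strategy in $V[G]$, on $\kappa$ boards, for one of these families. The strategy would belong to $V[G_{\kappa'}]$ for some $\kappa'>\kappa,\mu$, and would be winning there. The family would then not be $\kappa'$-safe in $V[G_{\kappa'}]$, a contradiction.
\end{proof}

\section{Examples}

Our first example gives the other half of the independence of Fleissner's first question. The negative answer in \cite{GS,Tall} used measurable cardinals, but these are not needed.

\begin{proposition}\label{cohen}
Let $G$ add Cohen reals $(x_\alpha:\alpha<\omega_1)$ in ${}^\omega\omega$, with finite conditions, to a model $V$ of {\sf ZFC}. In $V[G]$ the space $X=\{x_\alpha:\alpha<\omega_1\}$ is Baire, but the box power $X^{\omega_1}$ is not.
\end{proposition}
\begin{proof}
Every basic open set contains uncountably many $x_\alpha$, and every meager set contains only countably many. So $X$ is everywhere nonmeager, and hence Baire.

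White shrinks Black's $n$th move to a box $\prod_\xi([h_n(\xi)]\cap X)$, where $h_n:\omega_1\to{}^{<\omega}\omega$, and chooses a name $\dot h_n\in V$ for $h_n$. For each $\xi$ he picks a countable $\delta_n(\xi)\ge\xi$ such that a condition in $G\res\delta_n(\xi)$ decides $\dot h_n(\xi)$. He then lengthens each $h_n(\xi)$. By bookkeeping he ensures that $y_\xi=\bigcup_nh_n(\xi)$ is an infinite sequence that differs from $x_\alpha$ for all $\alpha<\delta(\xi)=\sup_n\delta_n(\xi)$.

By the countable chain condition, $(\dot h_n:n<\omega)\in V[G\res\xi]$ for some $\xi<\omega_1$. For this $\xi$ we have $y_\xi\in V[G\res\delta(\xi)]$, so $y_\xi\ne x_\alpha$ for $\alpha\ge\delta(\xi)$ as well. Thus $y_\xi\notin X$, and White wins.
\end{proof}

The second example is built from the stationary set spaces of Fleissner and Kunen \cite{FK}.

\begin{theorem}\label{example}
For each infinite cardinal $\lambda$ there is, in {\sf ZFC}, a metrizable Baire space $Y$ with $\pi(Y)=\lambda^+$ such that the box power $Y^\lambda$ is Baire and the box power $Y^{\lambda^+}$ is not. When $\lambda=\aleph_0$, the countable Tychonoff power of $Y$ is not Baire.
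\end{theorem}
\begin{proof}
Put $\nu=\lambda^+$. Partition $E=\{\delta<\nu:\cf\delta=\omega\}$ into stationary sets $T_\alpha$, $\alpha<\nu$. By moving elements into $T_0$ we may assume that $\min T_\alpha>\alpha$. Give ${}^\omega\nu$ the Tychonoff product of the discrete topologies, and let
\[
Y_\alpha=\{f\in{}^\omega\nu:\sup_nf(n)\in E\setminus T_\alpha\}.
\]
Each $Y_\alpha$ is dense in ${}^\omega\nu$. Let $Y$ be the topological sum of the $Y_\alpha$.

The open sets $\prod_{i<\lambda}Y_{\alpha_i}$ cover $Y^\lambda$, so it suffices to show that each of them is Baire. Choose $\gamma$ different from all the $\alpha_i$. Given a strategy for White, take a countable elementary submodel $M$ of a large $H(\chi)$ that contains it and the other parameters, with $\delta=\sup(M\cap\nu)\in T_\gamma$. Let $\delta_n\in M\cap\nu$ converge to $\delta$. In inning $n$ Black shrinks White's move to a box given by a function in $M$ from $\lambda$ to ${}^{<\omega}\nu$, and appends $\delta_n$ in every coordinate. Every move lies in $M$, so the ordinals in each of these functions are bounded below $\delta$. Each coordinate therefore produces a sequence with supremum $\delta$, and Black wins. Thus $Y^\lambda$, and with it $Y$, is Baire.

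In $Y^\nu$ White begins with $\prod_{\alpha<\nu}Y_\alpha$ and puts $\delta_0=1$. After Black's $n$th move he shrinks that move to a basic box. He chooses $\delta_{n+1}\in(\delta_n,\nu)$ above all ordinals that occur in the coordinates $\alpha<\delta_n$, and appends $\delta_{n+1}$ in these coordinates. The ordinal $\delta=\sup_n\delta_n$ belongs to $T_\alpha$ for some $\alpha<\delta$. Coordinate $\alpha$ produces a sequence with supremum $\delta$, which is not in $Y_\alpha$. So White wins.

Finally let $\lambda=\aleph_0$, and consider the countable Tychonoff power. In each inning White passes to a basic open set, takes a coordinate that is still unrestricted, and confines it to some $Y_\alpha$. He chooses $\delta_{n+1}>\delta_n$ above all ordinals in the finitely many coordinates that he has taken, and appends it in those coordinates. By bookkeeping he ensures that every $\alpha<\delta=\sup_n\delta_n$ is used for some coordinate. He wins as before.
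\end{proof}

Under {\sf GCH} we have $\pi(Y)^{\aleph_0}=\lambda^+$, so the number of factors in Theorem \ref{main}(2) is optimal for these spaces. The case $\lambda=\aleph_0$ answers Fleissner's second question, which is Problem 4 of \cite{Tall}.

\section{Open problems}

Our model has no inaccessible cardinals, and Lemma \ref{low} uses the countable closure of a forcing built under {\sf CH}.

\begin{question}
Is the box version of Oxtoby's theorem consistent with the existence of a measurable cardinal? Is it consistent with Martin's Maximum?
\end{question}

Under {\sf GCH}, the bound $\lambda^{\aleph_0}$ in Theorem \ref{main}(2) equals $\lambda$ unless $\cf\lambda=\omega$. For $\lambda=\aleph_0$, item (1) gives a better bound.

\begin{question}
Is it consistent that, for every $X$ of infinite $\pi$-weight, all box powers of $X$ are Baire whenever $X^{\pi(X)}$ is Baire?
\end{question}

\begin{thebibliography}{00}

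\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in {\bf Handbook of Set Theory}, Springer, 2010, 775--883.

\bibitem{EM} P.C. Eklof and A.H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, {\bf North-Holland}, 2002.

\bibitem{F} W.G. Fleissner, \emph{Box products of Baire spaces}, in {\bf General Topology and its Relations to Modern Analysis and Algebra IV} (Prague, 1976), Part B, 1977, 125--126.

\bibitem{FK} W.G. Fleissner and K. Kunen, \emph{Barely Baire spaces}, {\bf Fundamenta Mathematicae} 101 (1978), 229--240.

\bibitem{GS} F. Galvin and M. Scheepers, \emph{Baire spaces and infinite games}, {\bf Archive for Mathematical Logic} 55 (2016), 85--104.

\bibitem{Ox57} J.C. Oxtoby, \emph{The Banach--Mazur game and Banach category theorem}, in {\bf Contributions to the Theory of Games III}, Princeton, 1957, 159--163.

\bibitem{Ox61} J.C. Oxtoby, \emph{Cartesian products of Baire spaces}, {\bf Fundamenta Mathematicae} 49 (1961), 157--166.

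\bibitem{Sh75} S. Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, {\bf Israel Journal of Mathematics} 21 (1975), 319--349.

\bibitem{ShP} S. Shelah, \emph{Proper and Improper Forcing}, second edition, {\bf Springer}, 1998.

\bibitem{Tall} F.D. Tall, \emph{Some observations on the Baireness of $C_k(X)$ for a locally compact space $X$}, arXiv:1507.06717 (2015).

\bibitem{White} H.E. White, Jr., \emph{Topological spaces that are $\alpha$-favorable for a player with perfect information}, {\bf Proceedings of the American Mathematical Society} 50 (1975), 477--482.

\bibitem{Z} L. Zsilinszky, \emph{Products of Baire spaces revisited}, {\bf Fundamenta Mathematicae} 183 (2004), 115--121.

\end{thebibliography}
\end{document}
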